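\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[Bifix-free languages over an alphabet of given size]{Syntactic complexity of bifix-free languages\\ over an alphabet of given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szyku{\l}a and Wittnebel found the largest size of the syntactic semigroup of a bifix-free language with state complexity $n$. Their bound is met only over superexponentially large alphabets. We refine it for every alphabet size $k$.
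For $n\ge8$ we prove the bound $(n-1)^{n-3}+\min\{k+1,(n-2)^{n-3}+(n-3)2^{n-3}\}$, which is tight for all $k>n$.
For large $n$ we also find the exact maximum for all $4\le k\le n$, and its asymptotic value for $k=3$.
For two letters the maximum is much smaller: it is $n^{n-(1+o(1))\sqrt{2n}}$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{syntactic complexity} of a regular language is the number of transformations that non-empty words induce on the states of its minimal deterministic automaton (DFA). The number of these states is its \emph{state complexity}. A language is \emph{bifix-free} if none of its words is a proper prefix or a proper suffix of another. We write $\sigma_k(n)$ for the largest syntactic complexity of a bifix-free language with state complexity $n$ over $k$ letters.

Brzozowski, Li, and Ye~\cite{BLY12} showed that $\sigma_1(n)=n-1$, and conjectured that for $n\ge6$
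\begin{equation}\label{eq:old}
\sigma_k(n)\le(n-1)^{n-3}+(n-2)^{n-3}+(n-3)2^{n-3}.
\end{equation}
Szyku{\l}a and Wittnebel~\cite{SzWi} proved this, for $n\ge8$ by an injection with 23 cases, and for $n=6,7$ by computer. They also showed that equality holds exactly when $k\ge(n-2)^{n-3}+(n-3)2^{n-3}-1$. We know of no determination of $\sigma_k(n)$, even an asymptotic one, for alphabets between these two extremes.

For unrestricted regular languages the alphabet matters little. Three letters give all $n^n$ transformations, and two letters give $(1-o(1))n^n$ of them, by results of Holzer and K\"onig~\cite{HoKo04} and of Krawetz, Lawrence, and Shallit~\cite{KLS05}. Bifix-free languages behave differently. We prove the following.
\begin{enumerate}
\item For $n\ge8$ and every $k$,
\[\sigma_k(n)\le(n-1)^{n-3}+\min\{k+1,\ (n-2)^{n-3}+(n-3)2^{n-3}\},\]
with equality whenever $k>n$ (Theorem~\ref{thm:large}). The inequality fails for $n=7$. The proof does not use~\eqref{eq:old}, and it replaces the 23 cases by a count of graph homomorphisms.
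\item There is an absolute constant $n_0$ such that, for $n\ge n_0$ and all $4\le k\le n$, the value $\sigma_k(n)$ is given by an explicit formula (Theorem~\ref{thm:middle}). For fixed $k\ge4$ it gives
\[\sigma_k(n)\sim\bigl(1-(1-e^{-1})^{k-2}\bigr)(n-1)^{n-3}.\]
\item $\sigma_3(n)\sim(1-e^{-1})(e^{-1}+e^{-2}-e^{-3})(n-1)^{n-3}$ (Theorem~\ref{thm:three}).
\item $\sigma_2(n)=n^{n-(1+o(1))\sqrt{2n}}$ (Theorem~\ref{thm:two}).
\end{enumerate}

Several ingredients are due to others. Colliding pairs of states were introduced by Brzozowski and Szyku{\l}a~\cite{BrSz}. Lemma~\ref{lem:free} and Proposition~\ref{pro:first} develop the analysis of generators in~\cite{SzWi}. The use of a permutation with cycles of coprime lengths, and of graph colourings to count missing transformations, comes from~\cite{HoKo04,KLS05}.

\section{Preliminaries}

Maps act on the right, and a word is identified with the transformation it induces. We use the following known results.
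\begin{itemize}
\item The symmetric group of a finite set $I$ and any map $I\to I$ of rank $|I|-1$ generate all maps $I\to I$. Adding a partial injection of rank $|I|-1$ gives all partial maps.
\item (Piccard; see~\cite{IZ95}.) If $|I|\ge5$, every non-identity permutation of $I$ belongs to a pair generating the symmetric group.
\item (Landau~\cite{La03}.) A permutation of $n$ points, and hence also a transformation, has at most $\exp(O(\sqrt{n\log n}))$ distinct powers.
\item (Caro--Wei; see~\cite{AS}.) A graph with $c$ vertices and clique number at most $b$ satisfies $\sum_v1/(c-\deg v)\le b$.
\item (Tur\'an, Zykov~\cite{Zy49}.) Such a graph has no more $i$-cliques than the balanced complete $b$-partite graph on $c$ vertices, and so at most $\binom bi(c/b)^i$ of them.
\item (Chen, Wang, and Yang~\cite[Corollary~3.1]{CWY}.) Let $\beta_p(x)=\sum_rS(p,r)x^r$, where $S(p,r)$ are the Stirling numbers of the second kind. If $1\le p\le q$, then $\beta_{p-1}\beta_{q+1}-\beta_p\beta_q$ has non-negative coefficients.
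\end{itemize}
We also use the bounded differences inequality~\cite{AS}.

\subsection{Bifix-free languages and collisions}

Let $\cD$ be a minimal DFA of a bifix-free language, with $n\ge8$ states and transition semigroup $T$. Put
\[m=n-3,\qquad y=m+2=n-1.\]
By~\cite{BLY12}, the states are the initial state $0$, a unique final state $f$, an empty state $z$, and the set $M=\{1,\dots,m\}$. Every $t\in T$ sends $f$ and $z$ to $z$ and sends no state to $0$. Moreover, $0t=qt$ with $q\in M$ implies $0t=z$.

States $p,q\in M$ \emph{collide} if $\{p,q\}=\{0t,rt\}$ for some $t\in T$ and $r\in M$. The colliding pairs form a simple graph $G$ on $M$, and $\deg$ refers to $G$. Let $\Gamma$ be $G$ with the vertex $f$ joined to all of $M$. Let $\Gamma^\circ$ be $\Gamma$ with the vertex $z$ joined to every vertex, itself included. We write $N(v)$ for the neighbourhood of $v$ in $\Gamma^\circ$, so $|N(z)|=y$, $|N(f)|=m+1$, and $|N(q)|=\deg q+2$ for $q\in M$.

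\begin{lemma}\label{lem:hom}
Let $t\in T$ and $q\in M$. If $p=0$ or $p$ collides with $q$, then $qt\in N(pt)$.
\end{lemma}
\begin{proof}
For $p=0$ this follows from the definitions. If $\{p,q\}=\{0s,rs\}$, apply that case to $st$ and $r$.
\end{proof}

\subsection{Semigroups without colliding pairs}

The semigroup $\W$ of~\cite{BLY12} consists of the transformations $t$ that send $f$ and $z$ to $z$, send no state to $0$, and are of one of three types:
\[(1)\ 0t=z;\qquad(2)\ 0t=f\text{ and }f\notin Mt;\qquad(3)\ 0t\in M\text{ and }Mt\subseteq\{f,z\}.\]
The types have $y^m$, $(m+1)^m$, and $m2^m$ elements, respectively. If $G$ has no edge, then $T\subseteq\W$. In that case a letter $a$ is an \emph{entry} letter if it has Type~3, an \emph{exit} letter if it has Type~1 and $f\in Ma$, and an \emph{inner} letter otherwise. There is an entry letter, since $M$ is reachable.

Unless a domain is given, a \emph{map} is one of the $y^m$ functions $M\to M\cup\{f,z\}$. It is \emph{total} if $z$ is not a value. Let $S$ be the set of restrictions to $M$ of the elements of $T$. For $f\in X\subseteq M\cup\{f\}$ with $|X|=j+1$, let $\Phi(X)$ be the set of maps whose image does not contain $X$. Its size is
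\[A_j=\sum_{i=1}^{j+1}(-1)^{i-1}\binom{j+1}i(m+2-i)^m\qquad(0\le j\le m).\]
We have $A_m=y^m$, and counting injective total maps gives $A_j-A_{j-1}\ge m!$. In a uniformly random map, boundedly many given values occur asymptotically independently, each with probability $1-e^{-1}+o(1)$. In particular, $A_j\sim(1-(1-e^{-1})^{j+1})y^m$ for fixed $j$.

\begin{lemma}\label{lem:free}
Suppose that $\cD$ has no colliding pair and has $k$ letters, of which $j$ are exit letters. Then $|T|\le|S|+(m+1)+(k-j)$. If $\max\{j,1\}\le i\le m$, then $S\subseteq\Phi(X)$ for some $X$ of size $i+1$.
\end{lemma}
\begin{proof}
At most $|S|$ elements send $0$ to $z$. Any other element is induced either by one of the $k-j$ non-exit letters, or by a longer word that starts with an entry letter. Such a word sends $M$ to $z$, which leaves $m+1$ possibilities.

Each exit letter omits a state of $M$ from its image of $M$. Put one such state for each exit letter into $X$, add $f$, and enlarge $X$ to size $i+1$. Then $X\not\subseteq Ma$ for every letter $a$, and so $X\not\subseteq Mw$ for every non-empty word $w$.
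\end{proof}

For $u,v\in M$, let $e_{u,v}$ be the map sending $u$ to $v$ and all other states to $z$.

\begin{lemma}\label{lem:witness}
Consider a DFA on the same states, with initial state $0$ and final state $f$, whose letters induce distinct elements of $\W$. Suppose that $S$ contains the identity and all maps $e_{u,v}$, and that $f\in Md$ for an entry letter $d$. Then the DFA is minimal, its language is bifix-free, and $|T|=|S|+(m+1)+k'$, where $k'$ counts the letters $a$ with $0a\ne z$ and $Ma\ne\{z\}$.
\end{lemma}
\begin{proof}
The language is bifix-free because $T\subseteq\W$. The square of a non-empty word acting identically on $M$ sends $0$ to $z$. Hence every element of $S$ is induced by a word sending $0$ to $z$, and we represent the maps $e_{u,v}$ by such words.

Let $vd=f$. The word $e_{u,v}d$ is accepted from $u$ and from no other state. The words $de_{0d,u}$ for $u\in M$ and the word $de_{0d,v}d$ send $M$ to $z$, and they send $0$ to all the states of $M\cup\{f\}$. This proves minimality, and the count follows as in Lemma~\ref{lem:free}.
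\end{proof}

\begin{proposition}\label{pro:first}
For $1\le j\le m$ we have $\sigma_{j+4}(n)\ge A_j+n+2$. For $k>n$ we have $\sigma_k(n)\ge y^m+\min\{k+1,(m+1)^m+m2^m\}$.
\end{proposition}
\begin{proof}
Take three letters of Type~2 generating all functions $M\to M$, an entry letter sending $M$ to $f$, and exit letters $b_1,\dots,b_j$, where $b_i$ sends $i$ to $f$ and fixes the rest of $M$. The word $b_1b_1$ acts on $M$ as a partial injection of rank $m-1$, so $S$ contains all maps that omit $f$. A map omitting some $i\le j$ equals $tb_i$ for a map $t$ omitting $f$. Thus $S=\Phi(\{f,1,\dots,j\})$, and Lemma~\ref{lem:witness} applies with $k'=4$.

For $j=m$ we have used $n+1$ letters. Add new letters of Types~2 and~3 that do not send all of $M$ to $z$. Then $k'=k-m$, until $k'$ reaches $(m+1)^m+m2^m-(m+1)$. After that, add copies of existing letters.
\end{proof}

\section{Upper bound in terms of the alphabet size}

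We first show that a single colliding pair forces the semigroup below the first term of~\eqref{eq:old}.

\begin{theorem}\label{thm:collision}
If $n\ge8$ and $\cD$ has a colliding pair, then $|T|<(n-1)^{n-3}$.
\end{theorem}
\begin{proof}
We have $m\ge5$. Let $\omega\ge2$ be the clique number of $G$. Then $\Gamma$ has clique number $\omega+1$, and for $v\ne z$ the graph induced on $N(v)\setminus\{z\}$ has clique number at most $\omega$. We count the transformations allowed by Lemma~\ref{lem:hom}.

\medskip\textbf{Case 1}: $\omega\ge4$.\\
Put
\[\Lambda(b,c)=\sum_i\binom\omega i\binom bi\,i!\,(c/b)^i.\]
By Zykov's theorem, this bounds the number of homomorphisms from $K_\omega$ to a graph with at most $c$ vertices and clique number at most $b$, extended by $z$. The ratio $\Lambda(b,c)/(c+1)^\omega$ is the mean of the non-increasing function $i\mapsto i!\binom bi/b^i$ under the binomial distribution with parameters $\omega$ and $c/(c+1)$. So it is non-increasing in $c$.

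Choose first $0t$, then the images of a fixed $\omega$-clique of $G$, and then the other images. This gives
\[|T|\le\Lambda(\omega+1,m+1)y^{m-\omega}+\Lambda(\omega,m)\Bigl((m+1)^{m-\omega}+\sum_{q\in M}(\deg q+2)^{m-\omega}\Bigr).\]
The last sum is at most $1.55\,\omega(m+1)^{m-\omega}$. This is clear if $2m\le3\omega$. Otherwise $m-\omega\ge(m+1)/3$, so for $i=m-1-\deg q$ we have
\[\Bigl(\frac{\deg q+2}{m+1}\Bigr)^{m-\omega}\le e^{-i/3}\le\frac{1.55}{i+1},\]
and the Caro--Wei inequality applies. Therefore
\[\frac{|T|}{y^m}\le\Psi(\omega,m):=\frac{\Lambda(\omega+1,m+1)}{(m+2)^\omega}+(1+1.55\,\omega)\frac{\Lambda(\omega,m)}{(m+1)^\omega}\Bigl(\frac{m+1}{m+2}\Bigr)^m.\]
The function $\Psi$ is non-increasing in $m$. Evaluation gives $\Psi(4,9)<0.95$ and $\Psi(5,6)<0.90$.

Let $I_r=\sum_i\binom ri^2i!$ be the number of partial injections of an $r$-element set. By deleting one point of the domain, or of the codomain, we get
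\[I_{\omega+1}=\Lambda(\omega+1,\omega+1)+(\omega+1)I_\omega,\qquad\Lambda(\omega+1,\omega+1)\le(\omega+1)I_\omega.\]
Hence $\Psi(\omega,\omega)\le1.55I_{\omega+1}/(\omega+2)^\omega$. This is less than $1$ for $\omega=6$, as $I_7=130922$. It remains so for larger $\omega$, because $I_{\omega+1}\le2(\omega+1)I_\omega$ and $(\omega+2)^\omega\ge2(\omega+1)^\omega$.

Five pairs $(\omega,m)$ remain. If $\omega=m=5$, then $|T|\le I_6=13327<7^5$. Let $\omega=4$ and $m\le8$, and let $\kappa_i$ count the homomorphisms $K_i\to\Gamma^\circ$. Separating the case $0t=z$ gives
\[|T|\le\kappa_4y^{m-4}+(\kappa_5-\kappa_4)(m+1)^{m-4}.\]
The right side increases with both $\kappa_4$ and $\kappa_5$, so we may use their values for the balanced complete $5$-partite graph on $m+1$ vertices:
\[\begin{array}{c|rrrr}
m&\kappa_4&\kappa_5&\text{bound}&y^m\\\hline
5&793&2591&16339&16807\\
6&1241&4316&230099&262144\\
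7&1917&7141&4072181&4782969\\
8&2917&11726&86965849&100000000
\end{array}\]

\textbf{Case 2}: $\omega\le3$.\\
Let $p$ have the maximum degree $\Delta\ge1$, and put $h=m-1-\Delta$. Summing over the ordered pairs $(u,v)=(0t,pt)$ adjacent in $\Gamma^\circ$, we obtain
\begin{equation}\label{eq:star}
|T|\le\sum_{(u,v)}|N(u)\cap N(v)|^\Delta\,|N(u)|^h.
\end{equation}
Fix $q\in M$ of degree $d$. In the graph induced on the $d+1$ vertices of $N(q)\setminus\{z\}$, a vertex $v$ of degree $d-i$ satisfies $|N(q)\cap N(v)|=d+1-i$. Since $\Delta\ge d$, Bernoulli's inequality gives $(d+1-i)^\Delta\le(d+1)^\Delta/(i+1)$. By the Caro--Wei inequality in this graph, the pairs $(z,q)$, $(f,q)$, $(q,z)$, and $(q,v)$ with $v\ne z$ together contribute at most
\[\phi(d)=(d+2)^\Delta y^h+(d+1)^\Delta(m+1)^h+(d+2)^{m-1}+\omega(d+1)^\Delta(d+2)^h.\]

For $1\le d\le\Delta$ we have $\phi(d)/\phi(d-1)\ge(1+\frac1{\Delta+1})^\Delta$. This is at least $3/2$, and it is at least $2$ when $d=m-1\ge4$. So $(m-d)\phi(d)$ is non-decreasing for $0\le d\le\Delta$. By the Caro--Wei inequality in $G$, the sum in~\eqref{eq:star} is at most
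\[F_\omega=y^{m-1}+(m+1)^\Delta y^h+(m+1)^{m-1}+s\,\phi(\Delta),\qquad s=\min\{m,\omega(h+1)\}.\]
Note that $F_2\le F_3$.

\medskip\textbf{Subcase 2.1}: $m\ge7$.\\
Put $\xi=(\Delta+2)/y$, $\gamma=(\frac{\Delta+1}{\Delta+2})^\Delta$, and $\mu=(\frac{m+1}{m+2})^{m-1}\le(8/9)^6<0.494$. Then
\[F_3/y^{m-1}\le2+\mu+(1+\gamma)s\xi^\Delta+(1+3\gamma)s\xi^{m-1}.\]
If $\Delta\le3$, then $\gamma\le2/3$, $s\xi^\Delta\le y\xi^\Delta\le3$, and $s\xi^{m-1}\le m(5/9)^{m-1}<0.21$. If $\Delta\ge4$, then $\gamma<0.483$, and with $i=h+1$ we have
\[s\xi^\Delta\le3i\Bigl(1+\frac i{\Delta+2}\Bigr)^{-\Delta}\le3i\Bigl(1+\frac i6\Bigr)^{-4}<1.9,\qquad s\xi^{m-1}\le3i\mu^i\le3\mu.\]
In both situations $F_3/y^{m-1}<9\le y$.

\medskip\textbf{Subcase 2.2}: $m\in\{5,6\}$.\\
The values of $F_3$ are as follows, with $F_2$ in parentheses where $F_3>y^m$.
\[\begin{array}{c|ccccc}
\Delta&1&2&3&4&5\\\hline
m=5&14275&14441&19429\ (15305)&20269\ (13927)&\\
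m=6&185161&158849&185893&271397\ (188859)&260536
\end{array}\]
It remains to treat these three entries with $\omega=3$. Here $h\le1$ and $G$ has a triangle, so two neighbours of $p$ collide. In~\eqref{eq:star} their images were chosen freely from $N(u)\cap N(v)$, but they must be adjacent.

Let $c=|N(u)\cap N(v)|$. By Tur\'an's theorem, at least $\max\{c-1,(c-1)^2/3\}$ of the $c^2$ choices are excluded if $(u,v)\ne(z,z)$. If $u=v=z$, then $c\ge7$ and at least $(c-1)^2/4$ are excluded. So at least $0.18c^2$ choices are excluded whenever $c\ge2$. The value $c=1$ occurs only for $\{u,v\}=\{f,q\}$ with $q$ isolated in $G$, and these terms total at most $(m+1)+2\le9$. Hence $|T|\le0.82F_3+9<y^m$.
\end{proof}

\begin{theorem}\label{thm:large}
For $n\ge8$ and $k\ge1$,
\[\sigma_k(n)\le(n-1)^{n-3}+\min\{k+1,\ (n-2)^{n-3}+(n-3)2^{n-3}\}.\]
Equality holds for every $k>n$.
\end{theorem}
\begin{proof}
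By Theorem~\ref{thm:collision} we may assume that there is no colliding pair, so $|T|\le|\W|$. Apply Lemma~\ref{lem:free}. If $j\ge m$, then $|T|\le y^m+k+1$. If $j<m$, then $|S|\le A_{m-1}\le y^m-m!$, and the same bound follows. Tightness is Proposition~\ref{pro:first}.
\end{proof}

\begin{remark}
The hypothesis $n\ge8$ is needed. For $n=7$, the $120$ bijections $M\cup\{0\}\to M\cup\{f\}$ generate all $1546$ partial injections between these sets. This is the semigroup $\mathbf W^{\le5}_{\mathrm{bf}}(7)$ of~\cite{BLY12}, and $1546>6^4+121$.
\end{remark}

For smaller alphabets we need a stronger estimate for large $n$. Let $U$ be the set of states of degree at least $0.9m$.

\begin{lemma}\label{lem:tame}
Fix $0<\eps\le0.9$.
\begin{enumerate}
\item If $|U|\ge m/2$, then $|T|\le e^{-\Omega(m)}y^m$.
\item All but $e^{-\Omega(m)}y^m$ elements of $T$ send $0$ and all states of degree at least $\eps m$ into $U\cup\{f,z\}$.
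\item If there is a colliding pair, then $|T|=O(y^{m-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $U'\subseteq U$ of size $\lceil m/2\rceil$. A random map has fewer than $m/5$ values on $M\setminus U'$ with probability at most $2^y5^{-\lfloor m/2\rfloor}=e^{-\Omega(m)}$. If it has at least $m/5$ values there, then Lemma~\ref{lem:hom} forbids at least $m/10-1$ images for each state of $U'$.

(2) If $0$ or such a state is sent to $q\in M\setminus U$, then its at least $\eps m$ neighbours (all of $M$, for $0$) are sent into $N(q)$, and $|N(q)|<0.9m+2$. Sum over the choices of the state, $q$, and $0t$.

(3) By (1) and (2), we may assume that $u=|U|<m/2$ and ignore the exceptional elements. If $u\ge1$, at most $(u+2)^{u+1}y^{m-u}=O(y^{m-1})$ elements remain. If $u=0$, then $0t\in\{f,z\}$. Take $p$ of maximum degree $\Delta$, so that $1\le\Delta<0.9m$. Distinguishing whether $pt\in M$, we count at most $4y^{m-1}+2(\Delta+2)^\Delta y^{m-\Delta}=O(y^{m-1})$ elements.
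\end{proof}

\section{Exact values for alphabets of size between $4$ and $n$}

Proposition~\ref{pro:first} spends two letters on permutations. One of them can be exchanged for an exit letter, at the cost of the following set of maps.

Fix $1\le j\le m$ and a set $X$ of size $j+1$ as above. For disjoint $P_1,P_2\subseteq M$, call a function $t\colon P_1\cup P_2\to M\cup\{f,z\}$ \emph{split} if
\[P_1t\cap P_2t=\emptyset,\qquad z\notin P_2t,\qquad\text{and, when }j\ge2,\text{ also }z\notin P_1t.\]
When $P_1,P_2$ partition $M$ and have sizes $p,q\ge1$, let $\cB(P_1,P_2)$ be the set of split maps in $\Phi(X)$, and let $B_j(p,q)$ be its size. Choose first the kernel and then the values. For $j=1$, an extra point of $P_1$ marks the class sent to $z$. This gives
\begin{equation}\label{eq:B}
B_j(p,q)=\sum_r r!\left(\binom{m+1}r-\binom{m-j}{r-j-1}\right)\cdot
\begin{cases}[x^{r+1}]\,\beta_{p+1}(x)\beta_q(x)&\text{if }j=1,\\ [x^r]\,\beta_p(x)\beta_q(x)&\text{if }j\ge2.\end{cases}
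\end{equation}
Let $p_*<q_*$ be the coprime integers with sum $m$ and least difference. The difference is $1$ for odd $m$, it is $2$ if $4\mid m$, and it is $4$ otherwise. Put $B_j^*=B_j(p_*,q_*)$. All estimates in this section are uniform in $j$.

\begin{lemma}\label{lem:split}
Let $P_1,P_2$ partition $M$ and have sizes $p,q\ge1$.
\begin{enumerate}
\item If $p$ and $q$ are coprime, then $B_j(p,q)\ge B_j^*$.
\item $m!\le B_j^*=o(y^m)$, and $B_j(p,q)\ge(1-o(1))B_j^*$.
\item Let $m$ be large, and let $Y$ be a subset of $P_1$ or of $P_2$ with $|Y|\ge m/4$. For at least half of the maps in $\cB(P_1,P_2)$, at least $m/12$ states of $Y$ share their value with no other state.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:B} and~\cite{CWY}, $B_j(p,q)$ is a non-decreasing function of $|q-p|$ if $j\ge2$, and of $|q-p-1|$ if $j=1$. This proves (1).

We use two facts about a uniformly random split function. First, given its values on $P_2$, its values on $P_1$ are independent and uniform on a set of size $m-|P_2t|+O(1)$, and this size is at least $|P_1|$. The same holds with the parts exchanged. Second, by symmetry it omits $f$ with probability at least $1/(m+1)$. So an event of probability $o(1/m)$ still has probability $o(1)$ after conditioning on the image not containing $X$.

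For (3), condition on the values on the part that does not contain $Y$. Each state of $Y$ has an unshared value with probability at least $1/e$. Changing one value changes the number of such states by at most $2$. Since $4e<12$, the bounded differences inequality gives failure probability $e^{-\Omega(m)}$.

For (2), permutations of $M$ are split, so $B_j^*\ge m!$. A random map has $\Omega(m)$ values on a given set of size $p_*$ with probability $1-o(1)$, and the other $q_*$ states then avoid these values with probability $o(1)$. So $B_j^*=o(y^m)$.

By monotonicity, it remains to show that $B_j(p'+1,q')\sim B_j(p',q'+1)$ when $p'+q'=m-1$ and $|p'-q'|\le5$. Partition $M\setminus\{v\}$ into parts $P'_1,P'_2$ of sizes $p',q'$. Let $t$ be a random split function on these parts whose image does not contain $X$, and put $\xi_i=|P'_it|/m$. If $v$ is added to $P'_1$, then $t$ has $(1-\xi_2)m+O(1)$ split extensions in $\Phi(X)$. If $v$ is added to $P'_2$, it has $(1-\xi_1)m+O(1)$ of them. Both numbers exceed $m/3$.

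By the two facts and the bounded differences inequality, with probability $1-o(1)$,
\[\xi_1=\psi(1-\xi_2)+O(m^{-1/3}),\qquad\xi_2=\psi(1-\xi_1)+O(m^{-1/3}),\]
where $\psi(c)=c(1-e^{-1/(2c)})$. Since $0\le\psi'(c)\le1/2$ for $c\ge1/3$, this forces $\xi_1-\xi_2=o(1)$. So the two mean numbers of extensions are asymptotically equal.
\end{proof}

Let $\delta_j=1$ if $j=1$, and $\delta_j=0$ otherwise. Put
\[E_j=A_j-B_j^*+(j+1)p_*q_*+\delta_j.\]

\begin{proposition}\label{pro:second}
For $m\ge7$ and $1\le j\le m$ we have $\sigma_{j+3}(n)\ge E_j+n+1$.
\end{proposition}
\begin{proof}
Partition $M$ into $P_1,P_2$ of sizes $p_*,q_*$. Choose $u_i\in P_i$ and put $I=M\setminus\{u_2\}$. Let $X=\{f,x_1,\dots,x_j\}$ with $x_1=u_1$. The letters are the following.
\begin{itemize}
\item $a$ has Type~2 and permutes $M$ with cycles $P_1$ and $P_2$.
\item $c$ has Type~2, permutes $I$, and satisfies $u_2c=u_1c$. By Piccard's theorem we choose it so that $a^{q_*}$ and $c$ generate the symmetric group of $I$.
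\item For $1\le s\le j$, the exit letter $b_s$ maps $M$ bijectively onto $(M\cup\{f\})\setminus\{x_s\}$. We require $u_2b_1=f$, and $u_1b_s=f$ for $s\ge2$.
\item The entry letter $d$ sends $P_1$ to $z$ and $P_2$ to $f$.
\end{itemize}
On $I$, the word $ac$ identifies exactly one pair, and $ab_1c$ is a partial injection of rank $|I|-1$. So words induce all functions $I\to I\cup\{z\}$. Each set $M\setminus\{v\}$ is the image of $I$ under some $a^i$ or $b_1a^i$. So words induce all functions $I\to M\cup\{z\}$. Appending the letters $b_s$, we get all functions on $I$ whose image does not contain $X$.

Let $t\in\Phi(X)\setminus\cB(P_1,P_2)$. If $t$ identifies a state of $P_1$ with a state of $P_2$, then by coprimality some word $g=a^ic$ identifies exactly this pair. Otherwise $t$ sends to $z$ a state $v$ that a split map may not send there. Then some $g=a^ib_sa^{i'}c$ sends $v$ to $z$ and maps $M\setminus\{v\}$ bijectively onto $I$. In both cases $t=gt'$ for a function $t'\colon I\to Mt$, so $t\in S$.

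The words $a^i$ and $a^ib_s$ give $(j+1)p_*q_*$ distinct elements of $\cB(P_1,P_2)$, and $d$ gives one more if $j=1$. Thus $|S|\ge E_j$, and Lemma~\ref{lem:witness} applies with $k'=3$.
\end{proof}

\begin{theorem}\label{thm:middle}
There is $n_0$ such that for all $n\ge n_0$ and $4\le k\le n$,
\[\sigma_k(n)=\max\{A_{k-4}+n+2,\ E_{k-3}+n+1\}.\]
\end{theorem}
\begin{proof}
For large $n$, Lemma~\ref{lem:split}(2) gives $E_1>0.6y^m$ and $E_j>0.74y^m$ for $j\ge2$, while $A_0<0.4y^m$. So the lower bound follows from Propositions~\ref{pro:first} and~\ref{pro:second}.

For the upper bound, Lemma~\ref{lem:tame}(3) lets us assume that there is no colliding pair. Let $j$ be the number of exit letters. If $j=0$, then $|S|\le A_0+2^m<0.5y^m$. If $1\le j\le k-4$, then Lemma~\ref{lem:free} gives $|T|\le A_j+m+1+k-j\le A_{k-4}+n+2$.

Now let $j\ge k-3$, so that there are at most two inner letters. By Lemma~\ref{lem:free}, it suffices to prove $|S|\le E_{k-3}$. Call a letter \emph{merging} if it maps $M$ into $M$ non-injectively.

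\medskip\textbf{Case 1}: No letter is merging, or no letter permutes $M$.\\
If a word $wx$, with $x$ a letter, induces a total map, then $Mw\subseteq M$. So the first letter of $w$ that does not permute $M$, if there is one, is merging. Hence $S$ has at most $k\cdot m!$ total maps if no letter is merging, and at most $k+2y^{m-1}$ if no letter permutes $M$. Both numbers are $o(y^m)$. Thus $|S|\le(1-e^{-1}+o(1))y^m$, which suffices for $k\ge5$.

For $k=4$ there are at most three non-entry letters, so every map in $S$ omits one of three fixed states of $M\cup\{f\}$. Then $|S|/y^m\le(1-e^{-1})(1-(1-e^{-1})^3)+o(1)<0.5$.

\medskip\textbf{Case 2}: A letter $a$ permutes $M$ and a letter $c$ is merging.\\
Then $j=k-3$, and the other letters are exit letters $b_1,\dots,b_j$ and one entry letter $d$. Take $X$ of size $j+1$ with $S\subseteq\Phi(X)$. Choose $u\ne u'$ in $M$ with $uc=u'c$, and let $H$ be the graph on $M$ with the edges $\{ua^i,u'a^i\}$. If $j=1$, let $C$ be a cycle of $a$ containing a state that $b_1$ sends to $f$; fixed points count as cycles. If $j\ge2$, let $C=M$.

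Let $\cC$ consist of the maps $t\in\Phi(X)$ that properly colour $H$ and satisfy $z\notin Ct$. A word starting with $a^ic$ identifies the ends of an edge of $H$. A word having $a^ib_s$ or $a^id$ as a proper prefix sends a state of $C$ to $z$. So only the words $a^i$, $a^ib_s$, and $a^id$ can induce elements of $\cC$. In particular, $|S\cap\cC|=o(m!)$ by Landau's bound. Since $|S|\le A_j-|\cC|+|S\cap\cC|$, we are done whenever $|\cC|\ge1.03B_j^*$.

\medskip\textbf{Subcase 2.1}: $u$ and $u'$ lie in the same cycle of $a$.\\
Then $H$ has maximum degree at most $2$. Greedy colouring with colours from $M$ gives $|\cC|\ge(m-2)^m=\Omega(y^m)$, whereas $B_j^*=o(y^m)$.

\medskip In the remaining subcases $u,u'$ lie in different cycles $C_1,C_2$, with $|C_1|\ge|C_2|$. Put $C_0=M\setminus(C_1\cup C_2)$. Name the sets $C_1$ and $C_0\cup C_2$ as $P_1,P_2$, in such an order that $C\subseteq P_2$ if $j=1$. Then $\cB:=\cB(P_1,P_2)\subseteq\cC$.

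\medskip\textbf{Subcase 2.2}: $C_0\ne\emptyset$ or $\gcd(|C_1|,|C_2|)>1$.\\
There are a state $v$ in one part and a set $Y$ in the other part such that $|Y|\ge m/4$ and $H$ has no edge between $v$ and $Y$. Indeed, if $C_0\ne\emptyset$, let $Y$ be the larger of $C_0,C_1$, and take $v$ in the other one. If $C_0=\emptyset$, any $v\in C_2$ is adjacent to at most half of $C_1$.

Take a map as in Lemma~\ref{lem:split}(3), and change its value at $v$ to an unshared value, other than $z$, of a state of $Y$. The result lies in $\cC\setminus\cB$, and each result arises at most $y$ times. By Lemma~\ref{lem:split}(2),
\[|\cC|\ge\Bigl(1+\frac{m/12-1}{2y}\Bigr)|\cB|\ge1.03B_j^*.\]

\textbf{Subcase 2.3}: $C_0=\emptyset$, and $p=|P_1|$ and $q=|P_2|$ are coprime.\\
Now $H$ is complete bipartite, $\cC=\cB$, and $a$ has order $pq$ on $M$. A word $a^id$ induces a split map only if $j=1$ and it sends $P_1$ to $z$ and $P_2$ to $f$. Therefore $|S|\le A_j-B_j(p,q)+(j+1)pq+\delta_j\le E_j$, by Lemma~\ref{lem:split}(1).
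\end{proof}

Both terms of the maximum are needed. For fixed $k$ and large $n$ the second is larger, and it gives the asymptotic formula stated in the introduction. For $k=n$ the first is larger, because $A_m-A_{m-1}=m!$ and $B_m^*\ge(m+1)!$.

\section{Three letters}

\begin{theorem}\label{thm:three}
$\sigma_3(n)\sim\alpha(n-1)^{n-3}$, where $\alpha=(1-e^{-1})(e^{-1}+e^{-2}-e^{-3})=0.2866\ldots$
\end{theorem}
\begin{proof}
The constant $\alpha$ is the limiting probability that a random map takes the value $z$ and omits either $f$ or both of two given states of $M$.

\textit{Upper bound.} By Lemmas~\ref{lem:tame}(3) and~\ref{lem:free}, we may assume that there is no colliding pair and estimate $|S|$. Words containing an entry letter give at most $2^m$ maps, so we consider only the other letters. There are at most two of them.

If neither permutes $M$, then the first letter of a word of length at least $2$ determines a pair that the word identifies or a state that it sends to $z$. So $|S|=O(y^{m-1})$. If neither sends two states of $M$ to one state of $M$, then every induced map is injective on the preimage of $M$, so $|S|=o(y^m)$. Hence we may assume that $a$ permutes $M$ and that $c$ sends two states of $M$ to one state of $M$. The words $a^i$ and $a^ic$ give $o(y^m)$ maps, and we ignore them.

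If $Mc\subseteq M$, then all maps omit $f$ and $z$, which gives a proportion at most $e^{-2}+o(1)<\alpha$. Otherwise all maps take the value $z$. If $f\notin Mc$, they omit $f$, which gives at most $e^{-1}(1-e^{-1})+o(1)<\alpha$. If $f\in Mc$, then $Mc$ omits two states of $M$. Words ending in $c$ omit both of them, and words ending in $a$ omit $f$. This gives at most $\alpha+o(1)$.

\textit{Lower bound.} For each prime $p$ in $[m^{2/3},2m^{2/3}]$, the number $m-p$ has at most one prime factor in this interval. So for large $m$ the interval contains distinct primes $p_1,p_2$ with $p_1\nmid m-p_2$ and $p_2\nmid m-p_1$. Then $p_1$, $p_2$, and $p_3=m-p_1-p_2$ are pairwise coprime.

Let the inner letter $a$ permute $M$ with cycles $P_1,P_2,P_3$ of these lengths. Choose $u_i\in P_i$ and put $I=M\setminus\{u_2,u_3\}$. Let $c$ be an exit letter with $u_2c=u_1c$ and $u_3c=f$ that permutes $I$ and, together with $a^{p_2p_3}$, generates its symmetric group. The third letter is an entry letter sending $M$ to $f$. On $I$, the word $a^{p_3}c$ identifies exactly one pair, and $a^{p_2}cc$ is a partial injection of rank $|I|-1$. So words induce all functions $I\to I\cup\{z\}$.

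We claim that $S$ contains every map $t$ such that
\begin{enumerate}
\item $P_1t\cap P_2t\ne\emptyset$ and $z\in P_3t$;
\item $Mt$ contains none of the sets $P_2$, $P_3$, and $P_3c$;
\item $Mt$ omits $f$, or omits both $u_2$ and $u_3$.
\end{enumerate}
By (1) and coprimality, $t=a^ict'$ for some $i$ and some $t'\colon I\to Mt$. If $f\notin Mt$, then (2) gives $Mt\subseteq Ia^{i'}\cup\{z\}$ for some $i'$. Otherwise choose $v\in P_3$ with $vc\notin Mt$, and $i'$ with $Ia^{i'}=M\setminus\{u_2,v\}$. Then $Mt\subseteq Ia^{i'}c\cup\{z\}$ by (3). In both cases a word induces $t'$, which proves the claim.

A random map satisfies (2) and the first condition of (1) with probability $1-o(1)$, since $p_1p_2/m\to\infty$. As $p_3\sim m$, the other conditions hold with probability $\alpha+o(1)$. The maps $e_{u,v}$ satisfy (1)--(3), so Lemma~\ref{lem:witness} completes the proof.
\end{proof}

\section{Two letters}

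With two letters, an entry letter would leave only one letter to act within $M$, so a large semigroup must have colliding pairs. The bound comes from a balance of two losses. A letter whose image omits $d$ states costs a factor of about $n^d$. If no letter omits more, then about $n/d$ states have large degree, and each of them costs a factor of about $\sqrt n$.

\begin{theorem}\label{thm:two}
$\sigma_2(n)=n^{n-(1+o(1))\sqrt{2n}}$.
\end{theorem}

The two inequalities are Propositions~\ref{pro:upper2} and~\ref{pro:lower2}.

\begin{proposition}\label{pro:upper2}
$\sigma_2(n)\le n^{n-(1-o(1))\sqrt{2n}}$.
\end{proposition}
\begin{proof}
Fix $0<\eps<1/4$. We may assume that $|T|\ge y^{m-2\sqrt m}$. For a letter $x$, let $R_x$ be the number of restrictions of elements of $T$ to $M\cap Mx$. If $x'$ is the other letter, every word is a power of $x'$ or has the form $(x')^ixw$. So Landau's bound gives
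\begin{equation}\label{eq:R}
|T|\le y^{o(\sqrt m)}R_x.
\end{equation}
In particular, $|M\setminus Mx|\le3\sqrt m$ for both letters. By Lemma~\ref{lem:hom},
\begin{equation}\label{eq:drop}
\deg(px)\ge\deg p-3\sqrt m\qquad\text{whenever }p,px\in M.
\end{equation}

Let $h_0$ be the number of states of degree at least $\eps m$. Lemma~\ref{lem:tame} gives $|U|<m/2$ and $|T|\le0.6^{h_0}y^{m+1}+e^{-\Omega(m)}y^m$. Hence $|U|\le h_0=O(\sqrt m\log m)$. By the pigeonhole principle, there is $\theta\in[\eps m,2\eps m]$ such that only $O(\log m)$ states have degree in $[\theta,\theta+3\sqrt m)$. Put
\[H=\{p\in M:\deg p\ge\theta\},\qquad V=M\setminus H,\qquad d=\max_x|V\setminus Vx|.\]
By~\eqref{eq:drop}, each letter sends only $O(\log m)$ states of $H$ into $V$.

We have $V\setminus Mwx\subseteq(V\setminus Vx)\cup(V\setminus Mw)x$, so $|V\setminus Mw|\le d|w|$ by induction. Let $w$ be a shortest word with $0w\in V$. Its non-empty proper prefixes lead from $0$ to distinct states of $H$, so $|w|\le|H|+1$. The state $0w$ collides with all of $V\cap Mw$, and its degree is less than $2\eps m$. Therefore, for large $m$,
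\begin{equation}\label{eq:product}
d(|H|+1)\ge|V|-2\eps m\ge(1-3\eps)m.
\end{equation}

Take a letter $x$ attaining $d$. Then $|V\cap Mx|\le|V|-d+O(\log m)$. Since $|U|+2\le y^{1/2+\eps}$, Lemma~\ref{lem:tame}(2) yields
\[R_x\le y^{m-d-(1/2-\eps)|H|+O(\log m)}+e^{-\Omega(m)}y^m.\]
By~\eqref{eq:product}, $d+(\frac12-\eps)(|H|+1)\ge\sqrt{2(1-2\eps)(1-3\eps)m}$. Now use~\eqref{eq:R} and let $\eps\to0$.
\end{proof}

\begin{definition}[Binary witness]
Let $N>d\ge2$, let $\ell,r\ge2$, and let $h\ge N/d+2$ be a multiple of $\ell$. We define a DFA over $\{a,b\}$ with final state $f$, empty state $z$, and three further groups of states. All unspecified transitions lead to $z$.
\begin{enumerate}
\item The \emph{main part} has states $x_0,\dots,x_{N+d-1},g_1,g_2,g_3$. We put $x_ia=x_{i-d}$ for $i\ge d$, and choose $x_ia$ for $i<d$ so that $a$ permutes $\{x_0,\dots,x_{N-1}\}$ in a single cycle. Further,
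\begin{gather*}
g_1a=g_2,\qquad g_2a=g_3,\qquad g_3a=x_0,\\
x_0b=g_1,\qquad g_2b=g_3b=x_d,\qquad x_ib=x_{i+d}\ \ (1\le i<N),\qquad x_Nb=f.
\end{gather*}
\item The \emph{store} has states $s_i,s_i'$ for $i\in\mathbb Z_r$, and $s^*$. We put
\[s_ia=s_i'a=s_i,\qquad s_ib=s_{i+1}',\qquad s_0'b=s^*,\qquad s^*a=f.\]
\item The \emph{counter} has states $p_i$ for $1\le i\le h$, and also $p_i',p_i''$ when $\ell\mid i$. Write $p_0=s_0$ and $p_{h+1}=x_0$. For $1\le i\le h$ we put $p_ia=p_{i-1}$. If $\ell\nmid i$, then $p_ib=p_{i+1}$. If $\ell\mid i$, then
\[p_ib=p_i',\qquad p_i'a=p_i,\qquad p_i'b=p_i'',\qquad p_i''a=p_{i+1}.\]
\end{enumerate}
Let $K$ be the language accepted from $p_1$, and let $L_j=b^jaK$.
\end{definition}

\begin{lemma}\label{lem:binary}
For $j\ge\ell+2$, the language $L_j$ is bifix-free and has syntactic complexity at least $r^{h-1}(N+1)^{N+1}$.
\end{lemma}
\begin{proof}
The \emph{balance} of a word is its number of $b$'s minus its number of $a$'s. Give $x_i$ the level $\lfloor i/d\rfloor$, give $g_1$ the level $1$, and give $g_2,g_3$ the level $0$. Within the main part, $b$ raises the level by $1$ and $a$ lowers it by at most $1$. All these levels are less than $h$, so a word of balance $h$ takes every main state to $f$ or $z$.

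Give $p_i,p_i',p_i''$ the levels $i,i+1,i+2$. These levels show that a word leading from $p_1$ to its first visit to the main part has balance exactly $h$. So each word of $K$ either ends in $a$, if it is accepted through the store, or has a proper prefix of balance $h$. Words accepted from the main part end in $b$. Hence no word of $K$ is accepted from a main state.

The language $L_j$ is prefix-free, since $fa=fb=z$. Suppose that $b^jaw'$ is a proper suffix of $b^jaw$, with $w,w'\in K$. Two occurrences of $b^ja$ cannot overlap, so $w=vb^jaw'$ for some $v$. The word $b^j$ sends the counter and the store to $z$. So $p_1v$ is a main state, and then so is $p_1vb^ja$. The latter state accepts $w'$, a contradiction. Thus $L_j$ is bifix-free.

Put $\mathsf X=ab$, $\mathsf Y=aab$, $\mathsf Z=aaab$, and $J=\{x_d,\dots,x_{N+d-1},g_1\}$. These three words map $J$ into $J$. On $J$, the word $\mathsf X$ is the transposition of $x_d$ and $g_1$. The word $\mathsf Y$ is an $N$-cycle fixing $g_1$, followed by $\mathsf X$. The word $\mathsf Z$ has rank $N=|J|-1$. So $\mathsf X,\mathsf Y$ generate the symmetric group of $J$, and $\mathsf X,\mathsf Y,\mathsf Z$ generate all functions $J\to J$.

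Each of the three words sends $s_i'$ to $s_{i+1}'$. Put $c_i=p_ib$ for $0\le i\le h$, so that $c_0=s_1'$. For $i\ge1$ we have $c_i\mathsf X=c_i$ and $c_i\mathsf Y=c_{i-1}$. Consider the words
\[w=\mathsf Y\mathsf X^{\nu_1}\mathsf Y\mathsf X^{\nu_2}\cdots\mathsf Y\mathsf X^{\nu_{h-1}}\mathsf Yv,\qquad0\le\nu_i<r,\quad v\in\{\mathsf X,\mathsf Y,\mathsf Z\}^*.\]
The state $c_i$ arrives at $s_1'$ with the $i$-th displayed $\mathsf Y$. So for $1\le i<h$, the states $c_iw$ and $c_{i+1}w$ are primed states of the store whose indices differ by $\nu_i+1$ modulo $r$. For each choice of $(\nu_i)$, a suitable $v$ makes $w$ act on $J$ as any prescribed function. We obtain $r^{h-1}(N+1)^{N+1}$ distinct actions on $J\cup\{c_1,\dots,c_h\}$.

All these states are reachable from $p_1$. The states of $J$ are pairwise inequivalent, since a permutation takes any of them to $x_N$, the only one that accepts $b$. The states $s_i'$ are pairwise inequivalent, since $\mathsf X$ rotates them and only $s_0'$ accepts $ba$. So the actions remain distinct in the minimal DFA of $L_j$.
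\end{proof}

\begin{proposition}\label{pro:lower2}
$\sigma_2(n)\ge n^{n-(1+o(1))\sqrt{2n}}$.
\end{proposition}
\begin{proof}
Take $d=\lceil\sqrt{n/2}\,\rceil$, $\ell=\lceil n^{1/4}\rceil$, and $r=\lceil\sqrt n/\log n\rceil$. Let $h$ be the least multiple of $\ell$ with $h\ge n/d+2$, so $h\sim\sqrt{2n}$. Put
\[N=n-(d+h+2h/\ell+2r+\ell+9).\]
Then $L_{\ell+2}$ has state complexity at most $n$. The state complexity of $L_{j+1}=bL_j$ exceeds that of $L_j$ by at most one, and it tends to infinity with $j$. So some $L_j$ with $j\ge\ell+2$ has state complexity exactly $n$. Apply Lemma~\ref{lem:binary} and note that
\[\log_n\bigl(r^{h-1}(N+1)^{N+1}\bigr)=h/2+N-o(\sqrt n)=n-d-h/2-o(\sqrt n)=n-(1+o(1))\sqrt{2n}.\qedhere\]
\end{proof}

\section{Conclusions}

We have found $\sigma_k(n)$ exactly for all $k>n\ge8$, and for all $k\ge4$ once $n$ exceeds an absolute constant. The bound~\eqref{eq:old} is asymptotic to $(1+e^{-1})(n-1)^{n-3}$. Three letters reach a positive proportion of it, and two letters do not. With $n+1$ letters one reaches $(n-1)^{n-3}+n+2$, and each further letter adds exactly one transformation until~\eqref{eq:old} is met.

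We have not computed the constant $n_0$ of Theorem~\ref{thm:middle}. For $k=2$ and $k=3$ our results are asymptotic, and the exact values remain open.

\end{document}
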